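\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand\Dcal{\mathscr{D}}
\newcommand\Kcal{\mathscr{K}}
\newcommand\Ucal{\mathscr{U}}
\newcommand\Mf{\mathfrak{M}}
\newcommand\Rbb{\mathbb{R}}
\newcommand\meet{\wedge}
\newcommand\res{\mathbin{\upharpoonright}}
\newcommand\tp{\operatorname{tp}}
\newcommand\wid{\operatorname{wd}}
\newcommand\vx{\mathsf{x}}
\newcommand\vy{\mathsf{y}}
\newcommand\vz{\mathsf{z}}
\newcommand\MA{\mathrm{MA}_{\aleph_1}}
\newcommand\PFA{\mathrm{PFA}}
\newcommand\BPFA{\mathrm{BPFA}}

\title[Uncountable monadically NIP structures]{A basis theorem for the uncountable monadically NIP structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Aronszajn, basis, BPFA, canonical Ramsey theorem, linear order, monadic NIP}

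\begin{document}

\begin{abstract}
We extend Moore's five element basis theorem from linear orders to monadically NIP structures in any finite relational language. Under the Bounded Proper Forcing Axiom, every uncountable structure of this kind shares an uncountable substructure with a member of an explicit finite list. We then determine which NIP universal classes have a finite basis for their uncountable members; for the others the least size of a basis is $\aleph_2$. Finally we show in ZFC that the classification does not extend to all relations definable in NIP structures. It fails for the orientation of triples in the plane over a real closed field.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to extend the five element basis theorem to a large family of relational structures, with no restriction on arity, and to find where such extensions fail. A \emph{basis} for a class of structures is a subclass such that every member of the class contains a copy of a member of the subclass.

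For linear orders, the separable case was settled by Baumgartner \cite{Ba}. Shelah \cite{Sh76} constructed a \emph{Countryman line}, an uncountable linear order whose square is a countable union of chains, and conjectured the consistency of the statement below. Abraham and Shelah \cite{AS} reduced the conjecture to a coloring problem for trees, and Moore solved that problem using the Proper Forcing Axiom ($\PFA$). The hypothesis was weakened in \cite{KLMV}, and Krueger and Moore have shown that the bounded axiom $\BPFA$ is enough.

\begin{thm}\label{five}\cite{Mo,KM} $(\BPFA)$
Let $X\subseteq\Rbb$ have size $\aleph_1$ and let $C$ be a Countryman line. Every uncountable linear order contains a copy of $X$, $\omega_1$, $\omega_1^*$, $C$ or $C^*$.
\end{thm}

Any extension needs a tameness assumption. A structure is \emph{NIP} if every uniformly definable family of sets in it has finite Vapnik--Chervonenkis dimension. It is \emph{monadically NIP} if all expansions of models of its theory by unary predicates are NIP \cite{BS}. Linear orders, circular orders, trees \cite{Pa} and planar graphs \cite{AA} are examples. So is every member of a hereditary class which has at most exponentially many isomorphism types of size $n$ \cite{BL2}.

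The canonical structures are built from antichains in $2^{<\omega_1}$. Such an antichain carries the lexicographic order $<$ and the ternary relation $\Delta(x,y)<\Delta(y,z)$ on distinct points, where $\Delta$ is the first coordinate of disagreement. The \emph{shape} of a finite tuple is its quantifier free type in these two relations. A \emph{pattern} $\pi$ for a finite relational language assigns to each $n$-ary symbol a set of shapes of $n$-tuples. It turns any antichain $X$ into a structure $X^\pi$, and there are only finitely many patterns. We call $\pi$ \emph{linear} if its relations depend only on the order and equalities among the entries of a tuple, and \emph{branching} otherwise.

Fix three antichains. The first is $W=\{1^\alpha0:\alpha<\omega_1\}$, which has order type $\omega_1$. The second is any $R\subseteq2^\omega$ of size $\aleph_1$. The third is any uncountable antichain $A$ in a coherent Aronszajn subtree of $2^{<\omega_1}$. Fix also a bijection from $\omega_1$ onto each of them.

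\begin{thm}\label{main} $(\BPFA)$
Let $\Mf$ be a monadically NIP structure on $\omega_1$ in a finite relational language. There are an uncountable $\Gamma\subseteq\omega_1$ and a pattern $\pi$ such that one of the three bijections embeds $\Mf\res\Gamma$ into $W^\pi$, $R^\pi$ or $A^\pi$.
\end{thm}

Substructures inherit monadic NIP, so this applies inside every uncountable monadically NIP structure. Call two structures \emph{incompatible} if they have no isomorphic uncountable substructures.

\begin{cor}\label{cor} $(\BPFA)$
\begin{enumerate}
\item In a given finite relational language, every family of pairwise incompatible uncountable monadically NIP structures is finite.
\item If the color classes of a finite coloring of $[\omega_1]^n$ form a monadically NIP structure, then the coloring takes at most $\frac1n\binom{2n-2}{n-1}$ values on some uncountable set. This bound is optimal.
\end{enumerate}
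\end{cor}

The next theorem settles the basis problem for NIP universal classes.

\begin{thm}\label{basis} $(\BPFA)$
Let $\Kcal$ be the class of models of a universal theory in a finite relational language, and suppose that all its members are NIP.
\begin{enumerate}
\item If $A^\pi\notin\Kcal$ for every branching $\pi$, then the uncountable members of $\Kcal$ have a finite basis. It consists of the members of $\Kcal$ obtained by applying a linear pattern to one of the five orders in Theorem \ref{five}.
\item Otherwise the least size of a basis for the uncountable members of $\Kcal$ is $\aleph_2$.
\end{enumerate}
\end{thm}

Theorem \ref{five} is the case in which $\Kcal$ is the class of linear orders. We use that theorem and do not reprove it.

One would like to assume only that the relations of $\Mf$ are definable in some NIP structure. This is impossible, even for o-minimal structures.

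\begin{thm}\label{counter}
There is a real closed field $F$ with the following properties.
\begin{enumerate}
\item There are $2^{\aleph_1}$ uncountable subsets of $F^2$ which are pairwise incompatible for the relation $\det(p-r,q-r)>0$.
\item There are $2^{\aleph_1}$ uncountable subsets of $F$ which are pairwise incompatible for the relation $|x_0-z|\,|x_2-z|<|x_1-z|^2$.
\end{enumerate}
\end{thm}

\section{Background}

We assume familiarity with proper forcing, elementary submodels and basic model theory. For Aronszajn trees see \cite{To84}. A subtree of $2^{<\omega_1}$ is \emph{coherent} if any two of its elements disagree at only finitely many common coordinates. Coherent Aronszajn trees exist in ZFC \cite{To87}.

A \emph{node} is an element $u$ of $2^{<\omega_1}$, and $|u|$ is its length. Trees are closed under initial segments. The \emph{meet} $u\meet v$ of incomparable nodes is their longest common initial segment. For an antichain $X$, let $\meet(X)$ be its set of meets, let $T(X)$ be its downward closure, and put $X_u=\{x\in X:u\subseteq x\}$. The node $u$ is \emph{large} for $X$ if $X_u$ is uncountable.

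If $F$ is a finite antichain with shortest meet $s$, write $F$ as the bracket $[F_{s0},F_{s1}]$ and continue recursively. This identifies the shapes of increasing $n$-tuples with the full bracketings of $n$ symbols, of which there are $\frac1n\binom{2n-2}{n-1}$. The \emph{mirror image} of a shape is obtained by reversing $<$.

An uncountable antichain $X$ is \emph{real} if $X\subseteq2^\omega$, and \emph{Aronszajn} if $T(X)$ is an Aronszajn tree. In either case we call it \emph{admissible}. An admissible antichain has two incomparable large nodes, so by induction it contains tuples of every shape.

The letter $N$ denotes a countable elementary submodel of a large $H(\theta)$ which contains the objects under discussion. Let $T$ be an Aronszajn tree or an uncountable subtree of $2^{\le\omega}$. The minimal elements of $T\setminus N$ are called \emph{boundary nodes}. They all have the same limit length, which is $N\cap\omega_1$ in the first case and $\omega$ in the second.

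We need two results from model theory. First, if all models of a universal relational theory are NIP, then they are all monadically NIP \cite[Theorem 1.1]{BL2}. The second is due to Shelah.

\begin{thm}\label{fs}\cite{Sh86}, \cite[Theorem 1.1]{BL1}
Work in a monster model of a monadically NIP theory. Let $M$ be a model, let $M\subseteq H$, and suppose that $\tp(d/H)$ is finitely satisfiable in $M$, where $d$ is a tuple. For every single element $a$, at least one of $\tp(d/Ha)$ and $\tp(da/H)$ is finitely satisfiable in $M$.
\end{thm}

\section{The axioms}

We use $\BPFA$ in Bagaria's form \cite{Bag}: a $\Sigma_1$ statement with parameters in $H(\aleph_2)$ is true if some proper forcing makes it true. Besides Theorem \ref{five}, we need three of its consequences.
\begin{enumerate}
\item[(A1)] $\MA$ holds. Hence every Aronszajn tree is a countable union of antichains \cite{BMR}.
\item[(A2)] A continuous $2$-coloring of the pairs from an uncountable subset of $2^\omega$ has an uncountable homogeneous set. Indeed such a set can be added by a proper forcing \cite{ARS}, \cite[\S8]{To89}.
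\item[(A3)] $2^{\aleph_1}=\aleph_2$ \cite{MRP}.
\end{enumerate}
Each lemma is labelled with the axiom that it uses. The preprint \cite{KM} enters only through Theorem \ref{five}, so it is not needed under $\PFA$.

\section{A combinatorial reduction}

We first prove some lemmas about antichains and then reduce Theorem \ref{main} to a statement about trees of types. A sequence $(v^\alpha:\alpha<\omega_1)$ of $l$-tuples of nodes is \emph{spread} if each coordinate map $\alpha\mapsto v_i^\alpha$ is countable-to-one. The first lemma is standard.

\begin{lem}\label{spread}
Let $T$ be an Aronszajn tree or an uncountable subtree of $2^{\le\omega}$, and let $(v^\alpha)\in N$ be a spread sequence in $T$. There is an infinite $J\subseteq\omega_1$ such that, for each $i<l$, the nodes $v_i^\alpha$ $(\alpha\in J)$ extend distinct boundary nodes.
\end{lem}

\begin{proof}
If $\alpha\notin N$, then no $v_i^\alpha$ is in $N$. Let $\Ucal\in N$ be a uniform ultrafilter on $\omega_1$. For each $i$, the nodes which are extended by $v_i^\alpha$ for $\Ucal$-almost all $\alpha$ form a chain. This chain is countable and belongs to $N$, so it contains no boundary node. We can therefore choose $J\subseteq\omega_1\setminus N$ recursively, avoiding finitely many boundary nodes at each step.
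\end{proof}

The next lemma is known; compare \cite{AS} and \cite[\S4]{Mo}.

\begin{lem}\label{color} $(\BPFA)$
If $X$ is admissible and $\meet(X)$ is finitely colored, then $\meet(Y)$ is monochromatic for some uncountable $Y\subseteq X$.
\end{lem}

\begin{proof}
It suffices to consider two colors. The real case is (A2). In the Aronszajn case, define $<'$ by reversing the lexicographic order at meets of the first color. Both $<$ and $<'$ are lexicographic orders of an Aronszajn tree, so neither contains $\omega_1$, $\omega_1^*$ or an uncountable set of reals \cite{To84}. Two applications of Theorem \ref{five} give an uncountable $X'\subseteq X$ and strictly monotone maps $g:(X',<)\to C$ and $g':(X',<')\to C$. For an uncountable set $Y$ of points $y$, the pairs $(g(y),g'(y))$ lie in one chain of $C^2$. On $Y$ the two orders are equal or opposite.
\end{proof}

\begin{defn}
Let $X$ be admissible and let $G$ be a symmetric set of pairs of incomparable nodes of $T(X)$.
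\begin{enumerate}
\item Two $l$-tuples $v,w$ are \emph{linked} if, for some $\xi$ less than the lengths of all their entries, $(v_i\res\xi,w_i\res\xi)\in G$ for all $i<l$.
\item $G$ is \emph{abundant} if every spread sequence in $T(X)$ has two linked terms.
\item $G$ \emph{covers} $Y\subseteq X$ if for each $s\in\meet(Y)$ there is $(u,v)\in G$ with $Y_{s0}\subseteq Y_u$ and $Y_{s1}\subseteq Y_v$.
\end{enumerate}
\end{defn}

The following lemma contains our only forcing construction. It uses finite side conditions in the manner of \cite{AS} and \cite{To89}.

\begin{lem}\label{thin} $(\BPFA)$
If $X$ is admissible and $G$ is abundant, then $G$ covers an uncountable $Y\subseteq X$. If $X$ is Aronszajn and $E\subseteq\omega_1$ is a club, we can also arrange that for each $s\in\meet(Y)$ there is $\varepsilon\in E$ with
\[
\sup\{|r|:r\in\meet(Y),\ r\subsetneq s\}<\varepsilon\le|s|.\tag{$*$}
\]
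\end{lem}

\begin{proof}
Suppose first that $X$ is Aronszajn. A condition is a triple $(F,D,\Phi)$, where $F\subseteq X$ and $D\subseteq\omega_1$ are finite. The function $\Phi$ assigns to each $s\in\meet(F)$ a triple of nodes $(r,u,v)$ with $r\subseteq s$, $s0\subseteq u$, $s1\subseteq v$ and $|u|=|v|$, such that:
\begin{enumerate}
\item $(u,v)\in G$, and every element of $F_r$ extends $u$ or $v$;
\item $E$ meets the interval $(|r|,|s|]$;
\item $D$ is disjoint from $[|r|,|u|]$.
\end{enumerate}
A stronger condition extends all three coordinates. Let $Y$ be the union of the sets $F$ in a filter. Then $G$ covers $Y$. If $s$ is assigned $(r,u,v)$, then every meet of $Y$ properly below $s$ is below $r$, so $(*)$ holds.

Let $\nu=N\cap\omega_1$. We claim that every $q=(F,D,\Phi)$ with $\nu\in D$ is $N$-generic. Let $\Dcal\in N$ be dense open; we may assume $q\in\Dcal$. By (3), each triple of $q$ satisfies $|u|<\nu$ or $|r|>\nu$. Let $v_0,\dots,v_{l-1}$ list the boundary nodes extended by elements of $F$. Choose $\zeta<\nu$ above $D\cap\nu$ and above all lengths less than $\nu$ of nodes occurring in $q$. The nodes $v_i\res\zeta$ are distinct. Choose $\varepsilon\in E$ with $\zeta<\varepsilon<\nu$.

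For $\alpha>\varepsilon$, call $(F',D',\Phi')\in\Dcal$ an \emph{$\alpha$-copy} with \emph{trace} $w$ if:
\begin{itemize}
\item $\alpha\in D'$ and $D'\cap\alpha=D\cap\nu$;
\item the elements of $F'$ of length less than $\alpha$ are the elements of $F$ of length less than $\nu$;
\item the restriction of $\Phi'$ to meets of length less than $\alpha$ is the restriction of $\Phi$ to meets of length less than $\nu$;
\item $w_0,\dots,w_{l-1}$ are the restrictions to $\alpha$ of the other elements of $F'$, and $w_i\res\varepsilon=v_i\res\varepsilon$.
\end{itemize}
This definition has parameters in $N$, and $q$ is a $\nu$-copy with trace $v$.

Some copy in $N$ has a trace linked to $v$. Otherwise, for every $\beta<\nu$, the tuple $v$ witnesses that there is a trace above level $\beta$ which is linked to no trace of level at most $\beta$. By elementarity this holds for every $\beta<\omega_1$. Recursion then produces a spread sequence with no linked terms, contrary to abundance.

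Take such an $\alpha$-copy $q'=(F',D',\Phi')\in N$ with trace $w$, and let $\xi<\alpha$ witness the link. The only new meets of $F\cup F'$ are the nodes $s_i=v_i\meet w_i$, and $\varepsilon\le|s_i|<\xi$. Take the coordinatewise union of $q$ and $q'$. Assign to $s_i$ the triple consisting of $v_i\res\zeta$ followed by $v_i\res\xi$ and $w_i\res\xi$ in lexicographic order. We check that this is a condition.
\begin{itemize}
\item The triples below $\zeta$ are common to $q$ and $q'$.
\item The remaining triples of $q$ lie above $\nu$, and so above everything in $q'$.
\item The remaining triples of $q'$ lie in $(\alpha,\nu)$, which misses $D$. Their first nodes extend some $w_i$, and no element of $F$ does so.
\item An element of $F\cup F'$ extending $v_i\res\zeta$ extends $v_i$ or $w_i$. Also $\zeta<\varepsilon\le|s_i|$, and $[\zeta,\xi]$ misses $D\cup D'$.
\end{itemize}
This proves the claim. Since $\nu$ can be added to any condition in $N$, the forcing is proper. If $x\in X\setminus N$, the generic condition $(\{x\},\{\nu\},\emptyset)$ forces $Y$ to be uncountable. Now apply $\BPFA$.

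If $X$ is real, we may assume $|X|=\aleph_1$. Use conditions $(F,\Phi)$ as above, with $r=s$, with $u,v$ finite, and with only requirement (1). Given $\aleph_1$ conditions, we may assume that they have the same $\Phi$, that their sets $F$ form a $\Delta$-system, and that these sets have the same restrictions to some $n$ exceeding the lengths of all nodes in $\Phi$. The parts outside the root, listed increasingly, form a spread sequence. Two linked terms give compatible conditions, since the link supplies the pairs for the new meets. Thus the forcing is c.c.c. As every singleton gives a condition, some condition forces $Y$ to be uncountable, and $\BPFA$ applies again.
\end{proof}

The first application is a relative of the club isomorphism theorem of \cite{AS}.

\begin{lem}\label{match} $(\BPFA)$
Let $X,X'$ be both real or both Aronszajn, and let $f:X\to X'$ be injective. On some uncountable set, $f$ either preserves all shapes or replaces all shapes by their mirror images.
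\end{lem}

\begin{proof}
We may assume that $x$ and $f(x)$ always have the same limit length. To arrange this in the Aronszajn case, choose distinct $x_\alpha$ with $|x_\alpha|,|f(x_\alpha)|\ge\alpha$ for limit $\alpha$, and restrict both nodes to $\alpha$. By (A1) both families of restrictions are antichains on an uncountable set of $\alpha$. Shapes are then unchanged.

Let $Z$ be the set of nodes which have some $x\in X$ on their even coordinates and $f(x)$ on their odd coordinates. It is admissible. Let $G$ consist of the pairs from $T(Z)$ whose even parts are incomparable and whose odd parts are incomparable. The even and odd parts of a spread sequence of $l$-tuples form a spread sequence of $2l$-tuples in $T(X)\cup T(X')$. By Lemma \ref{spread}, $G$ is abundant.

Let $G$ cover an uncountable $Y\subseteq Z$. At each meet $s$ of $Y$, the even parts of $Y_{s0}$ and $Y_{s1}$ lie above two incomparable nodes, and the same holds for the odd parts. By Lemma \ref{color} we may assume that these two pairs of nodes are ordered in the same way for all $s$, or oppositely for all $s$. The conclusion follows by induction on the size of a finite subset of $Y$, dividing it at its shortest meet.
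\end{proof}

Fix $\Mf$ as in Theorem \ref{main} and an $\aleph_2$-saturated $\Mf^*\succ\Mf$. Formulas may have parameters from $\Mf^*$. Given a formula $\psi(\vx,\vz)$, where $\vx$ is a single variable, and tuples $b_\xi$ $(\xi<\omega_1)$, define the \emph{cell} of a node $u$ by
\[
[u]=\{a\in\Mf^*:\ \text{for all }\xi<|u|,\ \psi(a,b_\xi)\leftrightarrow u(\xi)=1\}.
\]

\begin{defn}
A \emph{coding} consists of such $\psi$ and $(b_\xi)$, an admissible antichain $X$, and elements $a_x\in\Mf\cap[x]$ for $x\in X$.
\end{defn}

The next section proves the following theorem.

\begin{thm}\label{coded} $(\BPFA)$
Given a coding and a formula $\varphi(\vx_1,\dots,\vx_n)$, there is an uncountable $Y\subseteq X$ such that, for $y_1<\dots<y_n$ in $Y$, the truth value of $\varphi(a_{y_1},\dots,a_{y_n})$ depends only on the shape of $(y_1,\dots,y_n)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{coded}]
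Suppose that a coding exists. Apply Theorem \ref{coded} successively to the basic relations, with their variables permuted and identified in all possible ways. We obtain $Y$ and $\pi$ such that $y\mapsto a_y$ embeds $Y^\pi$ into $\Mf$. Compose this map with the bijection onto $R$ or $A$, according to the kind of $Y$, and apply Lemma \ref{match}. Either $\pi$ or its mirror image is as required.

Suppose that no coding exists. Order $\Mf$ in type $\omega_1$ using its bijection with $W$. It suffices to show that, for every $\varphi(\vx_1,\dots,\vx_n)$, every uncountable $\Gamma\subseteq\Mf$ has an uncountable subset on whose increasing tuples $\varphi$ is constant. We use induction on $n$, the case $n=1$ being trivial.

Enumerate $\Gamma^{n-1}$ as $(b_\xi:\xi<\omega_1)$. For $a\in\Gamma$ let $t_a(\xi)$ be the truth value of $\varphi(b_\xi,a)$. Each set $\{t_a\res\alpha:a\in\Gamma\}$ is countable, since otherwise enumerating $\alpha$ in type $\omega$ would give a real coding. So the tree of nodes extended by $t_a$ for uncountably many $a$ has countable nonempty levels. It is not Aronszajn, since by (A1) it would then give a coding. Let $t$ be a cofinal branch. By saturation there is $c\in\Mf^*$ such that $\varphi(b_\xi,c)$ has truth value $t(\xi)$ for all $\xi$. Choose an increasing $\omega_1$-sequence in $\Gamma$ such that each term $a$ satisfies $\varphi(b,a)\leftrightarrow\varphi(b,c)$ for all tuples $b$ of earlier terms. Now apply the induction hypothesis to $\varphi(\vx_1,\dots,\vx_{n-1},c)$.
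\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In an infinite family, three structures contain copies of $Y_0^\pi,Y_1^\pi,Y_2^\pi$ with the same $\pi$, where the $Y_i$ are uncountable subsets of the same one of $W,R,A$. For $W$ these copies are isomorphic. Otherwise Lemma \ref{match} gives injections of an uncountable subset of $Y_0$ into $Y_1$ and $Y_2$, each preserving or mirroring shapes. Two of the three resulting sets are related by a shape preserving bijection. This proves (1).

The bound in (2) is the number of shapes of increasing tuples. For optimality, color $[R]^n$ by shape. This coloring is definable in the tree $T(R)$ with unary predicates, so it is monadically NIP. It takes every value on every uncountable set.
\end{proof}

\section{The proof of the main result}

We now prove Theorem \ref{coded}. The plan is to thin $X$ until only a bounded amount of information passes between the two sides of any meet. Monadic NIP is used through the absence of grids, an idea which is central in \cite{BL1} and, for finite ordered graphs, in \cite{TW}.

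Call a family of functions from a set $B$ to $2$ \emph{isolated} if each member is, for some $b,b'\in B$, the only member $g$ with $g(b)=1$ and $g(b')=0$.

\begin{lem}\label{isolate}
Every infinite family of functions from $B$ to $2$ has an infinite isolated subfamily. For each $n$, every sufficiently large finite family has an isolated subfamily of size $n$.
\end{lem}

\begin{proof}
Choose $b_i$ at which the remaining functions do not all agree, keep the larger of the two resulting classes, and take $g_i$ from the other. Then $g_j(b_i)\ne g_i(b_i)$ for $j>i$. By Ramsey's theorem we may assume that $g_i(b_i)$ has a constant value $e$, and that $g_j(b_i)$ is constant on the pairs $j<i$. For $i>0$, only $g_i$ satisfies both $g(b_i)=e$ and $g(b_{i-1})=1-e$.
\end{proof}

Let $\varphi(\vx,\vy)$ be a formula, where $\vx$ and $\vy$ are now tuples of variables. The \emph{$\varphi$-type} of a tuple $c$ over a set $B$ of tuples is the function which sends $d\in B$ to the truth value of $\varphi(c,d)$. Let $\wid_\varphi(u,B)$ be the number of $\varphi$-types over $B$ of tuples with all entries in $[u]$.

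\begin{lem}\label{grid}
For each $\varphi$ there is $k$ such that, for every finite $B$, fewer than $k\cdot2^{2^{|B|}}$ nodes $u$ of any one length satisfy $\wid_\varphi(u,B)\ge k$. This also holds for formulas of an expansion of $\Mf^*$ by a unary predicate.
\end{lem}

\begin{proof}
We use only that the structure is monadically NIP. If the lemma fails, then for every $k$ there are $k$ nodes of equal length and $k$ types, each of which is realized in each of the $k$ cells. Apply Lemma \ref{isolate} to the nodes and to the types, and put
\[
\rho(\vx;\vz\vz')=\psi(\vx,\vz)\wedge\neg\psi(\vx,\vz'),\qquad
\sigma(\vx;\vy\vy')=\varphi(\vx,\vy)\wedge\neg\varphi(\vx,\vy').
\]
By compactness, some model $M$ containing the parameters of these formulas has tuples $e_i,d_j,c_{ij}$ $(i,j<\omega)$ such that:
\begin{itemize}
\item for each entry $a$ of $c_{ij}$, $\rho(a,e_{i'})$ holds iff $i'=i$;
\item $\sigma(c_{ij},d_{j'})$ holds iff $j'=j$.
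\end{itemize}

Take limits along a nonprincipal ultrafilter on $\omega$. In a monster model, let $ee'$ realize $\lim_i\lim_{i'}\tp(e_ie_{i'}/M)$. Let $H$ contain $M,e,e'$ and realize every type over $M$ in finitely many variables. Let $dd'$ realize $\lim_j\lim_{j'}\tp(d_jd_{j'}/H)$. Then $e,e'$ have the same type over $M$, the tuples $d,d'$ have the same type over $H$, and $\tp(dd'/H)$ is finitely satisfiable in $M$. There is a tuple $c$ such that
\[
\sigma(c,d)\wedge\neg\sigma(c,d'),\qquad
\rho(a,e)\wedge\neg\rho(a,e')\ \text{ for every entry $a$ of $c$},
\]
because the corresponding statement holds of $e_i,e_{i'},d_j,d_{j'}$ whenever $i\ne i'$ and $j\ne j'$.

The formula $\rho(\vx,e)\wedge\neg\rho(\vx,e')$ has no solution in $M$. So if we apply Theorem \ref{fs} to the entries of $c$ in turn, the second alternative never holds. Hence $\tp(dd'/Hc)$ is finitely satisfiable in $M$. Choose $c^*$ in $H$ with the same type over $M$ as $c$. The equivalence $\sigma(c,\cdot)\leftrightarrow\sigma(c^*,\cdot)$ holds for all tuples from $M$, and therefore for $d$ and $d'$. But $\sigma(c^*,d)\leftrightarrow\sigma(c^*,d')$, a contradiction.
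\end{proof}

\begin{defn}
A tuple $d$ \emph{splits} $u$ with respect to $(\varphi,B)$ if there are tuples $c,c'$ from $[u]$ which have the same $\varphi$-type over $B$ and satisfy $\varphi(c,d)\wedge\neg\varphi(c',d)$.
\end{defn}

A \emph{refinement} of our coding is given by an admissible antichain $X'\subseteq T(X)$. For each $x'\in X'$ we choose an extension $x\in X$ and put $a_{x'}=a_x$. The map $x'\mapsto x$ preserves shapes, so it is enough to prove Theorem \ref{coded} for a refinement. By (A1), every uncountable subset of $T(X)$ contains such an $X'$.

\begin{lem}\label{countable} $(\MA)$
Given $\varphi$, we can refine the coding and find a finite $B$ so that every tuple splits only countably many nodes of $T(X)$ with respect to $(\varphi,B)$.
\end{lem}

\begin{proof}
Let $S(j,B)=\{u\in T(X):\wid_\varphi(u,B)\ge j\}$. This set is downward closed. If it is uncountable, then by Lemma \ref{spread} it has an infinite level, so Lemma \ref{grid} bounds $j$. Since $S(1,\emptyset)=T(X)$, there is a largest $j$ such that $S(j,B)$ is uncountable for some finite $B$. Refine the coding inside $S(j,B)$. Any node of $S(j,B)$ split by $d$ belongs to the countable set $S(j+1,B\cup\{d\})$.
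\end{proof}

This conclusion persists under further refinement. In the next two lemmas we assume that it holds. Splitting refers to $(\varphi,B)$, and boundary nodes are those of $T(X)$ over a model $N$ containing $\Mf^*$, the coding, $\varphi$ and $B$.

\begin{lem}\label{bounded}
There is $m<\omega$ such that every tuple splits fewer than $m$ boundary nodes.
\end{lem}

\begin{proof}
Take $k$ from Lemma \ref{grid} and let $m=k\cdot2^{2^k}$. Suppose that $d$ splits $m$ boundary nodes. Choose distinct proper initial segments $r_i$ $(i<m)$ of them, all of one length. These belong to $N$. For every countable $Q\subseteq T(X)$ there is a tuple which splits, for each $i$, an extension of $r_i$ in $T(X)\setminus Q$. Indeed $d$ witnesses this for all $Q\in N$, and elementarity does the rest.

We can therefore choose $d_j$ and $u_{ij}\supseteq r_i$ for $j<k$ so that $u_{ij}$ is split by $d_j$ and by no member of $B_j=\{d_{j'}:j'<j\}$. The two tuples witnessing that $d_j$ splits $u_{ij}$ have the same type over $B_j$ and different types over $B_{j+1}$. Thus $\wid_\varphi(r_i,B_{j+1})>\wid_\varphi(r_i,B_j)$. It follows that $\wid_\varphi(r_i,B_k)>k$ for all $i<m$, contrary to Lemma \ref{grid}.
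\end{proof}

\begin{lem}\label{free}
Every infinite set of boundary nodes has an infinite subset in which, for distinct $u$ and $v$, no tuple from $[v]$ splits $u$.
\end{lem}

\begin{proof}
Otherwise Ramsey's theorem gives distinct boundary nodes $u_i$ $(i<\omega)$ such that some tuple from $[u_j]$ splits $u_i$, either whenever $i<j$ or whenever $i>j$. We may assume that the $u_i$ are isolated. Expand $\Mf^*$ by the predicate $P=\bigcup_i[u_i]$. With $\rho$ as above, there are tuples $e_i$ such that $[u_i]=\{a\in P:\rho(a,e_i)\}$. Hence there is a formula $\chi$ of the expansion such that $\chi(d,e_i)$ holds iff $d$ splits $u_i$.

Take $k$ from Lemma \ref{grid} for $\chi$, and $m$ from Lemma \ref{bounded}. Choose sets $I,J\subseteq\omega$ of sizes $km$ and $k\cdot2^{2^{km}}$ such that some tuple from $[u_j]$ splits $u_i$ for all $i\in I$ and $j\in J$. Fix $j\in J$, and consider the $\chi$-types over $B'=\{e_i:i\in I\}$ realized in $[u_j]$. Each takes the value true fewer than $m$ times, and each $e_i$ receives the value true from one of them. So $\wid_\chi(u_j,B')\ge k$ for every $j\in J$, contradicting Lemma \ref{grid}.
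\end{proof}

Let $\varphi^*(\vy,\vx)$ be $\varphi(\vx,\vy)$ with the roles of the two tuples exchanged. For a tuple $\bar x$ from $X$, write $a_{\bar x}$ for the corresponding tuple in $\Mf$.

\begin{lem}\label{compose} $(\BPFA)$
Given $\varphi(\vx,\vy)$, there are a refinement $Y$, finite sets $B,B^*$ and a function $h$ with the following property. If $s\in\meet(Y)$, $\bar x$ is from $Y_{s0}$ and $\bar y$ is from $Y_{s1}$, then $h$ computes the truth value of $\varphi(a_{\bar x},a_{\bar y})$ from the $\varphi$-type of $a_{\bar x}$ over $B$ and the $\varphi^*$-type of $a_{\bar y}$ over $B^*$.
\end{lem}

\begin{proof}
Apply Lemma \ref{countable} to $\varphi$ and then to $\varphi^*$, obtaining $B$ and $B^*$. Let $G$ consist of the incomparable pairs from $T(X)$ such that no tuple from the cell of either node splits the other, with respect to either $(\varphi,B)$ or $(\varphi^*,B^*)$. This set is closed under extending the two nodes.

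If a pair of boundary nodes is in $G$, then so are all sufficiently long proper restrictions of the pair. Otherwise one of the four kinds of splitting occurs cofinally often, and saturation gives witnesses to it in the cells of the two boundary nodes.

Given a spread sequence of $l$-tuples, choose $N$ containing it. Apply Lemma \ref{spread}, and then apply Lemma \ref{free} twice for each coordinate. Any two of the remaining terms are linked, by the preceding paragraph. So $G$ is abundant, and it covers an uncountable $Y$.

Let $(u,v)\in G$. Suppose that $c,c'$ from $[u]$ have the same $\varphi$-type over $B$, and that $d,d'$ from $[v]$ have the same $\varphi^*$-type over $B^*$. Then $\varphi(c,d)$, $\varphi(c',d)$ and $\varphi(c',d')$ have the same truth value. Thus each $s\in\meet(Y)$ has a function $h_s$ which works at $s$. There are finitely many possible functions, and Lemma \ref{color} makes $h_s$ constant.
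\end{proof}

\begin{proof}[Proof of Theorem \ref{coded}]
We use induction on $n$, the case $n=1$ being trivial. For each $l$ with $0<l<n$, apply Lemma \ref{compose} to the division of the variables into the first $l$ and the last $n-l$. The types which occur are determined by finitely many formulas with parameters, each in fewer than $n$ variables. Apply the induction hypothesis to all of these.

Consider an increasing $n$-tuple from the resulting refinement. Its shortest meet divides it into its first $l$ and last $n-l$ entries, for some $l$. Its shape determines $l$ and the shapes of both parts. These determine the relevant types, and hence the truth value of $\varphi$.
\end{proof}

\section{The size of a basis}

\begin{proof}[Proof of Theorem \ref{basis}(1)]
The members of $\Kcal$ are monadically NIP. So an uncountable member contains a copy of $Y^\pi$ for some uncountable subset $Y$ of $W$, $R$ or $A$. In $W$ all increasing $n$-tuples have the same shape, so in that case $\pi$ can be taken linear. In the other cases $Y^\pi$ and $A^\pi$ have the same finite substructures, up to isomorphism. Hence $A^\pi\in\Kcal$, and $\pi$ is linear by assumption. Now apply Theorem \ref{five} to $(Y,<)$.
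\end{proof}

Part (2) is related to the absence of minimal coherent trees under $\PFA$; see \cite{To07,MT}. The additional difficulty is that a branching pattern need not define the tree. Fix a branching $\pi$. Call two shapes \emph{equivalent} if tuples of these shapes satisfy the same atomic formulas under $\pi$. An embedding of $\pi$-structures sends each tuple to one of equivalent shape. In a bracketing, $\bullet$ denotes a single entry.

\begin{lem}\label{rotate}
There are inequivalent shapes $\Sigma,\Sigma'$ of increasing tuples such that $\Sigma'$ is obtained from $\Sigma$ by replacing a sub-bracket $[[\sigma,\bullet],\tau]$ with $[\sigma,[\bullet,\tau]]$.
\end{lem}

\begin{proof}
As $\pi$ is branching, it suffices to show that these moves and their inverses connect all bracketings of $n$ symbols. By induction they connect those whose outermost bracket has $l$ symbols on the left. For $2\le l<n$, a move at the outermost bracket connects the class for $l$ to the class for $l-1$.
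\end{proof}

The next two lemmas are standard facts about Aronszajn trees.

\begin{lem}\label{coherent} $(\MA)$
An injection $f$ from an uncountable subset of $A$ into $A$ preserves $<$ and $\Delta$ on an uncountable set.
\end{lem}

\begin{proof}
For limit $\alpha$ choose distinct $y_\alpha$ with $|y_\alpha|,|f(y_\alpha)|\ge\alpha$. By coherence and pressing down, there is $\zeta$ such that $y_\alpha$ and $f(y_\alpha)$ agree on $[\zeta,\alpha)$ for uncountably many $\alpha$. We may assume that $y_\alpha\res\zeta$ and $f(y_\alpha)\res\zeta$ are constant and, by (A1), that the nodes $y_\alpha\res\alpha$ form an antichain. These $y_\alpha$ are as required.
\end{proof}

A node $v$ \emph{leaves} $u$ at $\xi$ on side $e$ if $\Delta(u,v)=\xi$ and $v(\xi)=e$. Let $Y\subseteq A$ be uncountable. Call $u\in T(Y)$ \emph{rich} if it has limit length and, for each $e<2$, large nodes of $Y$ leave $u$ on side $e$ at cofinally many $\xi<|u|$.

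\begin{lem}\label{rich}
There is a club $E_Y$ such that every node of $T(Y)$ with length in $E_Y$ is rich.
\end{lem}

\begin{proof}
Let $u$ be a boundary node of $T(Y)$. Its proper initial segments are large. Suppose that no large extension of some $r\subsetneq u$ leaves $u$ on side $0$. Then for $|r|\le\xi<|u|$, the least large extension of $r$ of length $\xi$ is $u\res\xi$. By elementarity the least large extensions of $r$ form an uncountable chain, which is impossible. Side $1$ is symmetric.
\end{proof}

\begin{lem}\label{rigid} $(\MA)$
Let $Y,Z\subseteq A$ be uncountable and let $f:Y^\pi\to Z^\pi$ be an embedding. If $u\in T(Y)$ is rich and $r\subsetneq u$, then some node is extended by every element of $f[Y_u]$ but not by every element of $f[Y_r]$.
\end{lem}

\begin{proof}
For $e<2$ and $i<\omega$ choose an uncountable $P_i^e\subseteq Y_r$ whose elements all leave $u$ on side $e$ at one coordinate. Let these coordinates increase to $|u|$ with $i$. By Lemma \ref{coherent} we may assume that $f$ preserves shapes on each $P_i^e$.

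By Lemma \ref{spread}, there is one level on which every $f[P_i^e]$ has infinitely many large nodes. Shrinking the sets, we obtain distinct nodes $w_i^e$ of equal length with $f[P_i^e]\subseteq Z_{w_i^e}$. After passing to subsequences, there are nodes $b^0,b^1$ such that, for each $e$, the $w_i^e$ leave $b^e$ on one fixed side at coordinates increasing to $|b^e|$. To see this, repeatedly divide the remaining nodes at their shortest meet, keep an infinite part, and select a node from the other part.

Fix $y\in Y_u$. As $Z$ is an antichain, $f(y)$ either extends $b^e$ or leaves it. Take $\Sigma,\Sigma'$ from Lemma \ref{rotate}. Their entries other than $\bullet$ fall into \emph{groups}, namely the maximal sub-brackets not containing $\bullet$. From the outside inwards, the groups are
\[
\rho_1,\dots,\rho_k,\tau,\sigma\quad\text{in }\Sigma,
\qquad
\rho_1,\dots,\rho_k,\sigma,\tau\quad\text{in }\Sigma'.
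\]
Build tuples $t,t'$ of shapes $\Sigma,\Sigma'$ as follows. Put $y$ at $\bullet$. Realize the groups in the listed order, each inside a set $P_i^e$, with $e=0$ for groups to the left of $\bullet$ and $e=1$ for those to the right. Choose each index $i$ so large that the group leaves $u$ after all earlier groups and after $P_0^0,P_0^1$. Require also that its image leaves $b^e$ after those of the following which leave $b^e$: the images of these sets, $f(y)$, and $b^{1-e}$.

Suppose that $b^0\ne b^1$. If these nodes are incomparable, the images of the left and right groups lie on different sides of $b^0\meet b^1$. If $b^e\subsetneq b^{1-e}$, the images of all groups from side $1-e$ extend $b^e$. In both cases the shape of the image tuple depends only on the list of left groups and the list of right groups, and not on how the lists are interleaved. So $f(t)$ and $f(t')$ have the same shape, a contradiction. Thus $b^0=b^1$; call this node $b$.

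Suppose that $f(y)$ leaves $b$. Then the shape of $f(t)$ is of the form $[\bullet,\theta]$ or $[\theta,\bullet]$, and likewise for $f(t')$. We claim that there is $y^*\in P_0^0\cup P_0^1$ such that replacing $f(y)$ with $f(y^*)$ in either tuple gives an equivalent shape.

If the $w_i^0$ and the $w_i^1$ leave $b$ on opposite sides, choose $y^*$ with $f(y^*)$ on the same side as $f(y)$. If they leave on the same side, it is enough to see that $[\bullet,\theta]$ and $[\theta,\bullet]$ are equivalent for every shape $\theta$. A point of $P_i^0$ together with a tuple of shape $\theta$ from $P_j^1$ always has shape $[\bullet,\theta]$. Its image has one of the two shapes when $i$ is much smaller than $j$, and the other when $j$ is much smaller than $i$. This proves the claim.

Since $f$ is an embedding, replacing $y$ with $y^*$ in $t$ and $t'$ gives shapes equivalent to $\Sigma$ and $\Sigma'$ respectively. But the two new tuples have the same shape. In both, $y^*$ separates first, then $\rho_1,\dots,\rho_k$ in order, and what remains is $[\sigma,\tau]$. This contradiction shows that $f(y)$ extends $b$. The node $b$ does not depend on $y$, and no element of $f[P_0^0]$ extends it.
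\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}(2)]
By (A3) there is a basis of size at most $\aleph_2$. Suppose that $A^\pi\in\Kcal$ with $\pi$ branching. Given uncountable $Y_i\subseteq A$ $(i<\omega_1)$, it suffices to find an uncountable $Z\subseteq A$ such that no $Y_i^\pi$ embeds into $Z^\pi$.

Let $E$ be a club of limit ordinals $\varepsilon$ such that $E_{Y_i}\cap\varepsilon$ has order type $\varepsilon$ for all $i<\varepsilon$. The set of all incomparable pairs is abundant by Lemma \ref{spread}. So Lemma \ref{thin} gives an uncountable $Z\subseteq A$ satisfying $(*)$ for $E$.

Suppose that $f$ embeds $Y^\pi$ into $Z^\pi$, where $Y=Y_i$. By Lemma \ref{coherent} and the countability of levels, there are distinct $y,y'\in Y$ with
\[
\Delta(y,y')=\Delta(f(y),f(y'))\ge\min(E\setminus(i+1)).
\]
Put $s=f(y)\meet f(y')$, and let $\varepsilon$ be the largest element of $E$ with $\varepsilon\le|s|$. For $\nu\in E_Y\cap\varepsilon$, let $m_\nu$ be the longest common initial segment of the elements of $f[Y_{y\res\nu}]$. Then $m_\nu\in\meet(Z)$ and $m_\nu\subseteq s$. By Lemma \ref{rigid} the $m_\nu$ are strictly increasing. They form a chain of order type $\varepsilon$ properly below $s$, so the supremum of their lengths is at least $\varepsilon$. This contradicts $(*)$.
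\end{proof}

\section{Two counterexamples}

We prove Theorem \ref{counter} by the familiar method of coding a stationary set into the limit levels of a tree. Failures of Ramsey's theorem for uncountable sequences in real closed fields were studied, in a different form, by Kaplan and Shelah \cite{KS}.

Let $\Omega=\mathbb{Q}\cap(0,1)$. Intervals below are closed, nondegenerate, and have endpoints in $\Omega$.

\begin{lem}\label{tree}
For each $S\subseteq\omega_1$ there is a tree $T_S\subseteq\Omega^{<\omega_1}$ with countable nonempty levels and the following property. If $t\in T_S$ and $\nu\le|t|$ is a limit, there are $\nu_j$ increasing to $\nu$ and intervals $I_j$ such that $t$ maps $[\nu_j,\nu_{j+1})$ into $I_j$. Moreover $I_0<I_1<\cdots$ if $\nu\in S$, and $I_0>I_1>\cdots$ otherwise.
\end{lem}

\begin{proof}
Construct the levels recursively so that, for every interval $I$, each node has an extension to every later level with all new values in $I$. At successors take all one step extensions. At a limit $\nu$, consider each of the countably many pairs $(s,I)$. Choose $\nu_j$ increasing to $\nu$ with $\nu_0=|s|$, and intervals $I_j\subseteq I$ ordered as required. Extend $s$ successively using these intervals, and put the union on level $\nu$.
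\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $t\in\Omega^{<\omega_1}$ and $\delta<\delta'\le|t|$, let $h_t(\delta,\delta')$ be the supremum of $t$ on $[\delta,\delta')$. Let $\ell(t)=\inf_{\delta<|t|}h_t(\delta,|t|)$, with $\ell(\emptyset)=0$.

There are a divisible ordered abelian group $\Lambda$ and a map $\gamma:\Omega^{<\omega_1}\to\Lambda$, strictly increasing along extensions, with the following property. If $\delta_0<\delta_1<\delta_2\le|t|$ and $h_t(\delta_0,\delta_1)\ne h_t(\delta_1,\delta_2)$, then these two numbers are ordered in the same way as
\[
\gamma(t\res\delta_1)-\gamma(t\res\delta_0)\quad\text{and}\quad
\gamma(t\res\delta_2)-\gamma(t\res\delta_1).
\]
This follows by compactness. Finitely many requirements, involving lengths $\eta_0<\dots<\eta_k$, are satisfied in $\Rbb$ by
$\gamma(t)=\sum_{\eta_{j+1}\le|t|}K^{h_t(\eta_j,\eta_{j+1})}$ for large $K$.

Let $F$ be the Hahn field with real coefficients and exponents in $\Lambda$, ordered so that $\epsilon^\lambda$ is a positive infinitesimal for $\lambda>0$. It is real closed. Put
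\[
a_t=\sum_{\xi<|t|}t(\xi)\,\epsilon^{\gamma(t\res\xi)},\qquad
p_t=\Big(a_t,\ \sum_{\xi<|t|}t(\xi)\,\ell(t\res\xi)\,\epsilon^{\gamma(t\res\xi)}\Big).
\]
Pad sequences with zeros, so that $\delta=\Delta(s,t)$ is defined whenever $s\ne t$. The leading term of $a_s-a_t$ is $(s(\delta)-t(\delta))\epsilon^{\gamma(t\res\delta)}$. The line through $p_s$ and $p_t$ has slope infinitesimally close to $\ell(t\res\delta)$.

Suppose that $z,x_n\in T_S$ and that $\delta_n=\Delta(x_n,z)$ increases strictly to $\nu\le|z|$. We claim that, along a subsequence, each of
\[
\det(p_{x_l}-p_z,\,p_{x_m}-p_z)>0,\qquad
|a_{x_l}-a_z|\,|a_{x_n}-a_z|<|a_{x_m}-a_z|^2
\]
is equivalent to $\nu\in S$ for all $l<m<n$. Take $\nu_j,I_j$ for $z$ from Lemma \ref{tree}. We may assume that $a_{x_n}-a_z$ has constant sign and that $\delta_n\in(\nu_{j(n)},\nu_{j(n)+1}]$, where $j(n+1)\ge j(n)+2$. Then $\ell(z\res\delta_n)\in I_{j(n)}$. So the slopes increase if $\nu\in S$ and decrease otherwise, which gives the first equivalence. For $l<m$, the number $h_z(\delta_l,\delta_m)$ lies in $I_{j(m)}$ if $\nu\in S$, and in $I_{j(l)}\cup I_{j(l)+1}$ otherwise. Hence
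\[
\gamma(z\res\delta_l)+\gamma(z\res\delta_n)-2\gamma(z\res\delta_m)
\]
is positive in the first case and negative in the second. This gives the second equivalence.

Now suppose that $S\mathbin{\triangle}S'$ is stationary and that $f$ is a bijection between uncountable subsets of $T_S$ and $T_{S'}$. Take $N$ with $\nu=N\cap\omega_1\in S\mathbin{\triangle}S'$, and $z\in\operatorname{dom}(f)\setminus N$. Both $z$ and $f(z)$ have length at least $\nu$. By elementarity there are $x_n\in\operatorname{dom}(f)\cap N$ such that $\Delta(x_n,z)$ and $\Delta(f(x_n),f(z))$ both increase strictly to $\nu$. Applying the claim twice shows that $f$ preserves neither relation.

Partition $\omega_1$ into $\aleph_1$ stationary sets, and let $S$ range over the unions of pieces. The sets $\{p_t:t\in T_S\}$ and $\{a_t:t\in T_S\}$ form the required families.
\end{proof}

\section{Closing remarks}

There is a second sense in which the hypothesis of Theorem \ref{main} is optimal. If a theory is not monadically NIP, then a unary expansion of one of its models defines a pairing function on infinite sets \cite{BS,BL1}. By compactness, every graph on $\omega_1$ is then definable in a unary expansion of some model. This includes Sierpi\'nski's graph, which has no uncountable clique or independent set. So monadic NIP is the weakest assumption on a theory under which Theorem \ref{main} holds for all relations definable in unary expansions of its models.

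Since the three bijections are fixed in advance, Theorem \ref{main} can be applied repeatedly. Given finitely many monadically NIP structures on $\omega_1$, there is an uncountable set on which all of their relations are determined by the three shapes of a tuple in $W$, $R$ and $A$. This is so even though their superposition need not be monadically NIP. We have not settled the analogous problem for sequences of tuples.

\begin{question}
Assume $\BPFA$. Given an $\omega_1$-sequence of $l$-tuples in a monadically NIP structure and a formula, is there an uncountable set of indices on which the formula is determined by these three shapes?
\end{question}

\end{document}
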